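\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\Rl}{\mathcal R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Dy}{\mathscr D}
\newcommand{\eps}{\varepsilon}
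\newcommand{\dd}{\,\mathrm d}
\newcommand{\sfb}{\mathsf b}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\HS}{\mathrm{HS}}

\title{Sharp Conditions for the Passage from Random Advection to Transport Noise in the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity, integrability and mixing a stationary velocity field $m$ needs for the no-slip Navier--Stokes equations advected by $\eps^{-1}m(t/\eps^2)$ to converge, with bounded energy, to the location uncertainty model. It is enough that $m$ be ergodic and satisfy the Maxwell--Woodroofe condition in $L^q(\Omega;H^{2+s})$, with $s\ge0$ and $q\ge\max\{2,4/(1+s)\}$. The field need not be Markov and its correlations need not be symmetric. In dimension three the result holds, along subsequences, for all non-anticipating Leray--Hopf solutions. In dimension two the convergence takes place in the energy norm. The conditions are sharp: for all other exponents, or if the mixing condition is relaxed by any factor tending to zero, there is a field for which the energy of every solution diverges. The proof decomposes the fast field into time scales and closes an estimate on the time oscillations of the solution.
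\end{abstract}

\section{Introduction}

This article is about the range of validity of the diffusion approximation for a randomly advected viscous fluid. In models under location uncertainty (LU), introduced by M\'emin~\cite{Memin}, the unresolved velocity is white in time and acts on the resolved one by transport. To justify such a model, one gives the unresolved velocity a correlation time $\eps^2$ and lets $\eps$ tend to zero. Since little is known about the statistics of unresolved scales, one would like to assume as little as possible about them.

Let $S$ be a smooth bounded domain of $\R^d$, $d\in\{2,3\}$. Write $A$ for the Stokes operator with no-slip boundary condition and $B$ for the projected advection term. Given a stationary divergence-free field $m$, Debussche, Hug and M\'emin~\cite{DHM} derived the equation
\begin{equation}\label{eq:intro}
 \partial_tu^\eps+B\Big(u^\eps+\frac1\eps m^\eps,u^\eps+u_*\Big)=-Au^\eps-\frac1\eps Am^\eps,\qquad m^\eps(t)=m(t/\eps^2),
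\end{equation}
in which $u_*$ is the It\^o--Stokes drift. They proved that the solutions obtained by Galerkin approximation converge, along subsequences, to martingale solutions of the LU equation, in $C([0,T];D(A^{-\varsigma}))\cap L^2(0,T;L^2)$. Their field $m$ is a Markov process in $H^r$ with $r>9/2$. It has more than four moments, and more than twelve if it is unbounded. It also satisfies two quantitative mixing conditions and a symmetry condition; they indicate how to remove the last one, and observe that their regularity assumption should not be optimal.

We find the optimal assumptions. Put
\[
 q_c(s)=\max\Big\{2,\frac4{1+s}\Big\},\qquad s\ge0,
\]
and let $\F_0$ be the past of $m$ at time zero. The following is a summary of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\begin{theorem*}
Let $m$ be stationary, ergodic, divergence free and zero on $\partial S$. Suppose that, for some $s\ge0$ and $q\ge q_c(s)$,
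\begin{equation}\label{eq:MWintro}
 m(0)\in L^q(\Omega;H^{2+s}),\qquad\int_1^\infty\Big\|\E\Big[\int_0^tm(r)\dd r\,\Big|\,\F_0\Big]\Big\|_{L^q(\Omega;H^{2+s})}\frac{\dd t}{t^{3/2}}<\infty .
\end{equation}
Then every family of non-anticipating Leray--Hopf solutions of \eqref{eq:intro} has energy bounded in probability and is tight, and its limit points are martingale solutions of the LU equation, with an area drift if the correlations are not symmetric. If $d=2$, then $u^\eps$ converges in law in $C([0,T];L^2)\cap L^2(0,T;H^1)$.

If $s<0$, or if $q<q_c(s)$, or if a factor tending to zero is inserted in the integral in \eqref{eq:MWintro}, the statement is false: the energy of all solutions may tend to infinity almost surely.
\end{theorem*}

For fields in $H^3$, the assumption is thus the Maxwell--Woodroofe condition with two moments~\cite{MW}. This is the condition under which Peligrad and Utev~\cite{PU} proved Donsker's theorem, and which they showed to be optimal for it. For fields in $D(A)$, four moments are needed and suffice.

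The threshold $4/(1+s)$ has a simple origin. Suppose that, during a time $K^{-2}$, the field rotates quickly between a large eddy and a mode of wave number $K$, both of size $\alpha^{1/2}$ in $H^{2+s}$. The eddy advects the velocity created by the force $\eps^{-1}Am^\eps$, and the net result is a velocity of size $\alpha K^{-1-s}$. Such an episode contributes $\alpha^{q/2}K^{-2}$ to the $q$-th moment of $m$. The first quantity can be large while the second is small exactly when $q<4/(1+s)$.

The proof in~\cite{DHM} uses perturbed test functions~\cite{PSV} with two correctors. Under \eqref{eq:MWintro}, even the first corrector may fail to exist. Following the resolvent method of~\cite{MW}, we write $m$ as a sum over dyadic time scales of processes which do have a corrector in the sense of Gordin~\cite{Gordin}; as in~\cite{Kushner}, conditional expectations replace the Markov semigroup. We deduce that \eqref{eq:MWintro} is dual to half a derivative in time, in a Besov sense, for adapted integrands (Lemma~\ref{lem:integral}). The equation in turn bounds the \emph{square} of this Besov norm of $u^\eps$ by an integral against $m$, and the estimate closes (Proposition~\ref{prop:energy}). The argument is related to the a priori estimates for unbounded rough drivers~\cite{BG,DGHT} and to stochastic sewing~\cite{Le}. Here it has to be carried out at the exponent $1/2$ with no loss, because our assumptions are critical. It uses only the weak formulation and the energy inequality.

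The wall is the other difficulty. As stressed in~\cite{DHM}, the Leray projector destroys the no-slip condition. Goodair~\cite{Goodair} has recently shown that, for this reason, the two-dimensional equation with transport noise has in general no strong solution. We work in Sobolev spaces which ignore the no-slip condition, and restore it on the test functions by a boundary layer of Kato's type~\cite{Kato}. The thickness of the layer depends on the increment of $u^\eps$ which is being estimated (Lemma~\ref{lem:test}).

Transport noise has also been derived from slow--fast fluid systems in~\cite{FP,DP,DH1}, and with fractional forcing in~\cite{LS,LT}. The rough path approach to the periodic Navier--Stokes equations goes back to~\cite{HLN}. Advection by an Ornstein--Uhlenbeck field with vanishing correlation length is studied on the torus in~\cite{DH2}. In finite dimension, homogenization and rough invariance principles under low moment assumptions, with their area corrections, are treated in~\cite{CFKMZ,DOP}. For equation \eqref{eq:intro}, the closest result that we know of is that of~\cite{DHM}, which is contained in ours (Example~\ref{ex:DHM} and Remark~\ref{rem:galerkin}).

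Sections~\ref{sec:setting} and~\ref{sec:fast} describe the spaces and the fast field. The theorems are stated in Section~\ref{sec:main}, and solutions for fixed $\eps$ are constructed in Section~\ref{sec:existence}. Section~\ref{sec:correctors} contains our two main tools, from which Section~\ref{sec:energy} derives the energy bound. The convergence is proved in Sections~\ref{sec:identify} to~\ref{sec:limit}, and the counterexamples are built in Section~\ref{sec:sharp}. Constants $C$ never depend on $\eps$ or on the choice of the solution.

\section{Functional setting}\label{sec:setting}

We denote by $H$ and $V$ the closures in $L^2$ and $H^1$ of the space $\mathcal V$ of divergence-free fields in $C_c^\infty(S;\R^d)$, and by $P$ the Leray projector. We set $A=-\nu P\Delta$ and $B(n,v)=P((n\cdot\nabla)v)$. The norms of $L^2$ and $V$ are $|\cdot|$ and $\|\cdot\|=|A^{1/2}\cdot|$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The eigenfunctions of $A$ are denoted by $e_k$, and $\Pi_N$ is the projection onto the span $H_N$ of the first $N$ of them. The fast field lives in
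\[
 E_s=V\cap H^{2+s}(S;\R^d),\qquad\text{so that }E_0=D(A).
\]
We use the following standard facts; see~\cite{Temam} for the properties of $P$, $A$ and $B$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For $n\in V$ and $v,w\in H^1$, we have $((n\cdot\nabla)v,w)=-((n\cdot\nabla)w,v)$ and $|v|_{L^4}\le C|v|^{1-d/4}\|v\|_{H^1}^{d/4}$.
\item\label{C2} Since $P$ is bounded on each $H^r$, $r\ge0$, the spaces $\Hh^r=H\cap H^r$ form an interpolation scale, in which $\Hh^\infty=H\cap C^\infty(\overline S)$ is dense. Hence there is a self-adjoint operator $\mathcal D\ge1$ on $H$ with $D(\mathcal D^r)=\Hh^r$ for $0\le r\le2$. We write $|v|_r=|\mathcal D^rv|$ for $|r|\le2$, and $\Hh^{-r}$ for the dual of $\Hh^r$. Elements of $\Hh^1$ need not vanish on $\partial S$.
\item\label{C3} For $0\le s\le1$, $B$ is bounded from $E_s\times H^{1+s}$ to $\Hh^s$. By \ref{C1} and interpolation,
\[
 |(v,B(n,\phi))|\le C\|n\|_{L^\infty}|v|_{1-s}|\phi|_s,\qquad n\in E_s,\quad v,\phi\in\Hh^1 .
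\]
\item\label{C4} Let $S_\delta=\{x\in S:\operatorname{dist}(x,\partial S)<\delta\}$. There is $\delta_0\in(0,1)$ such that, for $\delta\le\delta_0$, $\phi\in H^1$ and $v\in H^1_0$,
\[
 \|\phi\|_{L^2(S_\delta)}^2\le C\delta|\phi|\,\|\phi\|_{H^1},\qquad\|v\|_{L^2(S_\delta)}\le C\delta\|\nabla v\|_{L^2(S_\delta)} .
\]
\end{enumerate}
Given $0\le s\le1$ and $u_*\in H^{1+s}(S;\R^d)$, define
\[
 \Lambda n=An+B(n,u_*),\qquad G(v)n=\Lambda n+B(n,v),\qquad\sfb(v)=Av+B(v,v+u_*).
\]
Then $\Lambda$ is bounded from $E_s$ to $\Hh^s$, and
\begin{equation}\label{eq:elem}
 |G(v)n|\le C(1+\|v\|)\|n\|_{H^2},\qquad\|\sfb(v)\|_{V'}\le C(1+\|v\|^2).
\end{equation}
We fix $T>0$ and $u_0\in H$, and write \eqref{eq:intro} as
\begin{equation}\label{eq:eps}
 \partial_tu+\sfb(u)+\eps^{-1}G(u)m^\eps=0,\qquad u(0)=u_0 .
\end{equation}

\section{The fast advection and its Green--Kubo tensor}\label{sec:fast}

\subsection{Assumptions}

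Condition \eqref{eq:MWintro} becomes weaker when $s$ or $q$ decreases. It is therefore enough to treat the critical curve, and except in Theorem~\ref{thm:sharp} and its proof we fix
\begin{equation}\label{eq:exponents}
 0\le s\le1,\qquad E=E_s,\qquad q=\frac4{1+s},\qquad p=\frac4{1-s}\in[4,\infty].
\end{equation}
If $q'$ is the exponent conjugate to $q$, then
\begin{equation}\label{eq:holder}
 \frac1p+\frac1q=\frac12,\qquad\frac1{q'}=\frac1p+\frac12=\frac2p+\frac1q .
\end{equation}
When $p=\infty$, means and sums of order $p$ are read as essential suprema.

Let $(m(t))_{t\in\R}$ be a measurable stationary process in $E$. Let $(\F_t)$ be its completed natural filtration, which is right-continuous because the shifts act continuously on $L^2$. The $\sigma$-field $\mathcal I$ of shift-invariant events is contained in $\F_0$. An \emph{observable} is a measurable process $\zeta(t)=\Phi(m(t+\cdot))$ in a separable Hilbert space, such that $\zeta(0)$ is $\F_0$-measurable and in $L^q$. We set $\zeta^\eps(t)=\zeta(t/\eps^2)$ and
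\[
 [\zeta]_q=\int_0^\infty v_\zeta(t)\frac{\dd t}{t^{3/2}},\qquad v_\zeta(t)=\Big\|\E\Big[\int_0^t\zeta\dd r\,\Big|\,\F_0\Big]\Big\|_q .
\]
The integral always converges at zero.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\alph*)]
\item $m(0)\in L^q(\Omega;E)$ and $[m]_q<\infty$.
\item For each $t\ge0$, $\E[m(0)\otimes m(t)\,|\,\mathcal I]$ is deterministic.
\end{enumerate}
\end{assumption}

Condition (b) holds if $m$ is ergodic. Condition (a) forces $m$ to be centered. By Fubini's theorem, $[m]_q$ is finite as soon as
\begin{equation}\label{eq:suff}
 \int_1^\infty t^{-1/2}\big\|\E[m(t)\,|\,\F_0]\big\|_q\dd t<\infty .
\end{equation}

\begin{example}[Markov fields]\label{ex:DHM}
Under \cite[Assumption~3.1]{DHM}, $m(0)\in L^4(\Omega;D(A))$ and the first-order mixing condition makes $\|\E[m(t)|\F_0]\|_4$ integrable. Conditioning the second-order mixing condition on $\mathcal I$ gives (b). So Assumption~\ref{ass} holds with $(s,q)=(0,4)$.
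\end{example}

\begin{example}[Fields with memory]
Let $Y$ be a centered square integrable L\'evy process in $E_1$, and let $m(t)=\int_{-\infty}^tg(t-r)\dd Y_r$, where $\|g(t)\|_{\mathcal L(E_1)}\le C(1+t)^{-b}$ with $b>1$. Then $m$ is ergodic and $\|\E[m(t)|\F_0]\|_2\le Ct^{1/2-b}$. By \eqref{eq:suff}, Assumption~\ref{ass} holds with $(s,q)=(1,2)$. In general $m$ is neither Markov nor reversible, and it may have no moment of order larger than two.
\end{example}

\subsection{Decomposition into time scales}

Let $\zeta$ be an observable with $[\zeta]_q<\infty$. For $\lambda>0$, define the observable
\[
 \Rl_\lambda\zeta(t)=\E\Big[\int_0^\infty e^{-\lambda r}\zeta(t+r)\dd r\,\Big|\,\F_t\Big].
\]
The process $e^{-\lambda t}\Rl_\lambda\zeta(t)+\int_0^te^{-\lambda r}\zeta\dd r$ is a martingale. We may thus take $\Rl_\lambda\zeta$ c\`adl\`ag, and an integration by parts shows that
\begin{equation}\label{eq:Mlambda}
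 M^\lambda(t)=\Rl_\lambda\zeta(t)-\Rl_\lambda\zeta(0)+\int_0^t(\zeta-\lambda\Rl_\lambda\zeta)\dd r
\end{equation}
is a martingale with stationary increments.

\begin{lemma}\label{lem:resolvent}
For every $\lambda>0$, $\sum_{j\in\Z}(2^j\lambda)^{1/2}\|\Rl_{2^j\lambda}\zeta(0)\|_q\le C[\zeta]_q$. Moreover $\lambda\Rl_\lambda\zeta(0)\to\zeta(0)$ in $L^q$ as $\lambda\to\infty$, and $[\lambda\Rl_\lambda\zeta]_q\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Integrating by parts, $\|\Rl_\lambda\zeta(0)\|_q\le\lambda\int_0^\infty e^{-\lambda t}v_\zeta(t)\dd t$. The first claim follows, since $\sum_j(2^j\lambda)^{3/2}e^{-2^j\lambda t}\le Ct^{-3/2}$. The second holds because a measurable stationary process in $L^q$ is continuous in $L^q$. Finally, stationarity gives $\|\E[\int_r^{r+t}\zeta\,|\,\F_0]\|_q\le v_\zeta(t)$ for $r\ge0$. Hence $v_{\lambda\Rl_\lambda\zeta}(t)\le\min\{v_\zeta(t),Ct\lambda^{1/2}[\zeta]_q\}$, and dominated convergence applies.
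\end{proof}

Fix $\eps>0$. For $j\ge0$, put
\[
 \chi_j=\eps(\Rl_{\eps^22^j}\zeta)^\eps,\qquad\zeta_j=2^{j+1}\chi_{j+1}-2^j\chi_j,\qquad\eta_j=\chi_j-\chi_{j+1}.
\]
By Lemma~\ref{lem:resolvent}, for each $k\ge0$,
\begin{equation}\label{eq:decomp}
 \eps^{-1}\zeta^\eps=2^k\chi_k+\sum_{j\ge k}\zeta_j,
\end{equation}
with convergence in $L^q(\Omega)$, uniformly in time. By \eqref{eq:Mlambda}, $\eta_j(t)+\int_0^t\zeta_j\dd r$ is an $(\F_{t/\eps^2})$-martingale. Let $\Dy_j$ be the set of intervals $[i2^{-j},(i+1)2^{-j}]$ contained in $[0,\lceil T\rceil]$. For $I=[t,t']\in\Dy_j$, set
\begin{gather*}
 D_I=\eta_j(t')-\eta_j(t)+\int_I\zeta_j\dd r,\\
 \gamma_I=|\eta_j(t)|+|\eta_j(t')|+|I|\Big(\frac1{|I|}\int_I\big(|\zeta_j|^q+|2^j\chi_j|^q\big)\dd r\Big)^{1/q}.
\end{gather*}
The $D_I$, $I\in\Dy_j$, are martingale differences. By Lemma~\ref{lem:resolvent} with $\lambda=\eps^2$, there are numbers $a_j=a_j(\eps)$ such that
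\begin{equation}\label{eq:gamma}
 |D_I|\le\gamma_I,\qquad\|\gamma_I\|_q\le a_j|I|^{1/2}\quad(I\in\Dy_j),\qquad\sum_ja_j\le C[\zeta]_q .
\end{equation}
As a first consequence, we recover the maximal inequality of~\cite{PU,PUW} in our setting.

\begin{lemma}\label{lem:max}
For all $t>0$, $\big\|\sup_{r\le t}|\int_0^r\zeta|\big\|_q\le Ct^{1/2}[\zeta]_q$. By scaling, the same bound holds with $\eps^{-1}\zeta^\eps$ on the left.
\end{lemma}

\begin{proof}
Use \eqref{eq:decomp} on $[0,1]$, with $\eps=t^{-1/2}$ and $k=0$. The term $\chi_0$ contributes at most $\gamma_{[0,1]}$. The integral $\int_0^r\zeta_j$ differs from a partial sum of the $D_I$ by at most $3\max_I\gamma_I$, where $I\in\Dy_j$ and $I\subset[0,1]$. By Burkholder's inequality, and since $q\ge2$, its supremum has $L^q$ norm at most $C(\sum_I\|\gamma_I\|_q^2)^{1/2}\le Ca_j$.
\end{proof}

\subsection{Green--Kubo tensor and limiting operators}

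From now on, Assumption~\ref{ass} is in force and $M^\lambda$ denotes the martingale \eqref{eq:Mlambda} for $\zeta=m$. We set
\[
 z^\eps(t)=\frac1\eps\int_0^tm^\eps\dd r,\qquad\Gamma_\lambda=\E[m(0)\otimes\Rl_\lambda m(0)]=\int_0^\infty e^{-\lambda t}\E[m(0)\otimes m(t)]\dd t .
\]
For a martingale $M$, we write $M_\eps(t)=\eps M(t/\eps^2)$. In discrete time, parts (ii) and (iii) of the next lemma go back to~\cite{MW,PU,Cuny}.

\begin{lemma}\label{lem:GK}
\begin{enumerate}[label=(\roman*)]
\item As $\lambda\to0$, $\Gamma_\lambda$ converges to a limit $\Gamma$ in the trace norm of $E\otimes E$.
\item $M^\lambda(t)$ converges in $L^2(\Omega;E)$ to a martingale $M(t)$ with stationary increments, and $\E\sup_{t\le T}\|z^\eps(t)-M_\eps(t)\|_E^2\to0$ as $\eps\to0$.
\item $M_\eps$ and $z^\eps$ converge in law to a Wiener process in $E$ with covariance $\mathsf k=\Gamma+\Gamma^{\mathsf T}$. The scalar bracket $\langle M_\eps\rangle_t$ converges to $t\operatorname{Tr}\mathsf k$ almost surely, uniformly on $[0,T]$.
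\end{enumerate}
\end{lemma}

\begin{proof}
(i) By stationarity, $-\partial_\lambda\Gamma_\lambda=\E[\int_0^\infty e^{-\lambda r}m(-r)\dd r\otimes\Rl_\lambda m(0)]$. An integration by parts and Lemma~\ref{lem:max} bound the $L^2$ norm of the first factor by $C\lambda^{-1/2}$. The trace norm of $\partial_\lambda\Gamma_\lambda$ is therefore at most $C\lambda^{-1/2}\|\Rl_\lambda m(0)\|_2$, which is integrable in $\lambda$ by Lemma~\ref{lem:resolvent}.

(ii) The quantity $t^{-1/2}\|M^\lambda(t)-M^{\lambda'}(t)\|_2$ does not depend on $t$. Letting $t\to\infty$ in \eqref{eq:Mlambda} and using Lemma~\ref{lem:max}, we bound it by $C([\lambda\Rl_\lambda m]_q+[\lambda'\Rl_{\lambda'}m]_q)$. This gives the limit $M$. By \eqref{eq:Mlambda}, Doob's inequality and Lemma~\ref{lem:max},
\[
 \Big\|\sup_{t\le T}\|z^\eps-M_\eps\|_E\Big\|_2\le C[\lambda\Rl_\lambda m]_q+2\eps\Big\|\sup_{t\le T/\eps^2}\|\Rl_\lambda m(t)\|_E\Big\|_2 .
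\]
The supremum of $\|\Rl_\lambda m\|_E$ over a unit interval is in $L^2$, again by \eqref{eq:Mlambda}. For identically distributed integrable variables $Y_i\ge0$, one has $\E\max_{i\le n}Y_i=o(n)$. Thus, for fixed $\lambda$,
\begin{equation}\label{eq:supchi}
 \eps\sup_{t\le T/\eps^2}\|\Rl_\lambda m(t)\|_E\to0\quad\text{in }L^2(\Omega),
\end{equation}
and (ii) follows.

(iii) Let $\Sigma_t=\int_0^tm\dd r$. By (ii), $\E[M(1)\otimes M(1)|\mathcal I]$ is the limit in $L^1$ of $t^{-1}\E[\Sigma_t\otimes\Sigma_t|\mathcal I]$, which is deterministic by Assumption~\ref{ass}(b). The limit equals $\mathsf k$, because
\[
 \lambda^2\int_0^\infty e^{-\lambda t}\E[\Sigma_t\otimes\Sigma_t]\dd t=\Gamma_\lambda+\Gamma_\lambda^{\mathsf T}.
\]
The ergodic theorem now gives the convergence of the brackets. The largest jump of $M_\eps$ tends to zero in $L^2$ by (ii). The martingale central limit theorem \cite[Theorem~7.1.4]{EK} applies to finite-dimensional projections of $M_\eps$, and Doob's inequality controls the remainder uniformly in $\eps$.
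\end{proof}

Write $\Gamma=\sum_ix_i\otimes y_i$ with $\sum_i\|x_i\|_E\|y_i\|_E<\infty$. Since $H^{2+s}$ is an algebra, the It\^o--Stokes drift $u_*=\frac12\nabla\cdot a$, where $a(x)=\mathsf k(x,x)$, belongs to $H^{1+s}$. This is all that we use about it, so that any other fixed $u_*\in H^{1+s}$ is allowed. For $v\in V$ and a bounded operator $L:E\to H$, set
\begin{equation}\label{eq:F}
 \mathcal C_L(v)=-\sum_i(G(v)x_i,Ly_i),\qquad F(v)=-\sum_iB(y_i,G(v)x_i).
\end{equation}
The second formula means that $\langle F(v),h\rangle=-\mathcal C_{B(\cdot,h)}(v)$ for $h\in V$. By \eqref{eq:elem}, $\mathcal C_L:V\to\R$ and $F:V\to V'$ are affine and continuous. If $\Gamma$ is symmetric, then $\Gamma=\frac12\mathsf k$ and $F$ is the It\^o--Stratonovich correction of~\cite{DHM}. In general, the antisymmetric part of $\Gamma$ adds an area drift.

\section{Limiting equation and main results}\label{sec:main}

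The energy of a path is $\En_t(u)=\sup_{r\le t}|u(r)|^2+\int_0^t\|u\|^2\dd r$.

\begin{definition}\label{def:LH}
A weak solution of \eqref{eq:eps} is a weakly continuous path $u:[0,T]\to H$ with $\En_T(u)<\infty$ such that, for all $t$ and all $\psi\in V$,
\begin{equation}\label{eq:weak}
 (u(t)-u_0,\psi)+\int_0^t\langle\sfb(u),\psi\rangle\dd r=\frac1\eps\int_0^t(u,B(m^\eps,\psi))\dd r-(\Lambda z^\eps(t),\psi).
\end{equation}
It is a Leray--Hopf solution if moreover, for all $t$,
\begin{equation}\label{eq:LH}
 |u(t)|^2+2\int_0^t\big[\|u\|^2+(B(u,u_*),u)\big]\dd r+2\mathcal W^\eps(t)\le|u_0|^2,\qquad\mathcal W^\eps(t)=\frac1\eps\int_0^t(u,\Lambda m^\eps)\dd r .
\end{equation}
A random solution, defined on a probability space carrying a copy of $m$, is non-anticipating if, for each $t$, $u|_{[0,t]}$ and $m$ are conditionally independent given $\F_{t/\eps^2}$.
\end{definition}

Solutions adapted to $m^\eps$ are non-anticipating. For a non-anticipating solution, we denote by $(\mathcal G_t)$ the usual augmentation of $\F_{t/\eps^2}\vee\sigma(u|_{[0,t]})$. Every $(\F_{t/\eps^2})$-martingale is then a $(\mathcal G_t)$-martingale.

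The limiting It\^o equation is
\begin{equation}\label{eq:LU}
 \dd u+[Au+B(u,u+u_*)+F(u)]\dd t+A\dd Z+B(\dd Z,u+u_*)=0,\qquad u(0)=u_0 .
\end{equation}

\begin{definition}
A martingale solution of \eqref{eq:LU} is a pair $(u,Z)$ on a filtered probability space, where $Z$ is a Wiener process in $E$ with covariance $\mathsf k$, $u$ is adapted and weakly continuous in $H$, $\E\,\En_T(u)<\infty$, and \eqref{eq:LU} holds in $V'$.
\end{definition}

Fix $\varsigma>0$ and let $\mathcal X_T=C([0,T];D(A^{-\varsigma}))\cap L^2(0,T;H)$.

\begin{theorem}[Diffusion approximation]\label{thm:main}
Let $d\in\{2,3\}$, $0\le s\le1$ and $q=4/(1+s)$, and let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
\item For each $\eps>0$, \eqref{eq:eps} has a non-anticipating Leray--Hopf solution. If $d=2$, it is the only weak solution.
\end{enumerate}
Let $(u^\eps)$ be any family of non-anticipating Leray--Hopf solutions.
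\begin{enumerate}[label=(\roman*),resume]
\item For all $\eps>0$ and $R\ge1$, $\Pp(\En_T(u^\eps)>R^2)\le CR^{-1/2}$.
\item Along every sequence $\eps\to0$, the laws of $(u^\eps,z^\eps)$ are tight in $\mathcal X_T\times C([0,T];E)$. Every limit point is the law of a martingale solution $(u,Z)$ of \eqref{eq:LU}. Its energy has moments of all orders and, almost surely, for all $t$,
\begin{equation}\label{eq:LUenergy}
 |u(t)|^2+2\int_0^t\big[\|u\|^2+(B(u,u_*),u)+\mathcal C_\Lambda(u)\big]\dd r+2\int_0^t(u,\Lambda\dd Z)\le|u_0|^2 .
\end{equation}
\item If $d=2$, \eqref{eq:LU} has a pathwise unique solution, and $(u^\eps,z^\eps)$ converges in law to $(u,Z)$ in
\[
 \big(C([0,T];H)\cap L^2(0,T;V)\big)\times C([0,T];E),
\]
all spaces having their norm topology.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $d\in\{2,3\}$ and fix $u_*\in H^1$. Let $s\ge-1$, $1\le q<\infty$, and let $\kappa:[1,\infty)\to[0,1]$ be measurable. Assume one of the following:
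\[
 \text{\rm(a) }s<0;\qquad\text{\rm(b) }s\ge0\text{ and }q<q_c(s);\qquad\text{\rm(c) }s\ge0\text{ and }\lim_{t\to\infty}\kappa(t)=0 .
\]
Then there are a centered, stationary, ergodic process $m$ with values in $\mathcal V$, whose paths are locally bounded in every $H^r$, and a sequence $\eps_n\to0$, such that
\begin{equation}\label{eq:weighted}
 \|m(0)\|_{L^q(\Omega;E_s)}+\int_1^\infty\kappa(t)\Big\|\int_0^tm\dd r\Big\|_{L^q(\Omega;E_s)}\frac{\dd t}{t^{3/2}}<\infty,
\end{equation}
and such that, almost surely, $\En_T(u^{\eps_n})\to\infty$ for every choice of weak solutions $u^{\eps_n}$ of \eqref{eq:eps}.
\end{theorem}

\begin{remark}
In cases (a) and (b) one may take $\kappa=1$, and \eqref{eq:weighted} then implies \eqref{eq:MWintro}. In these cases our examples satisfy $z^\eps(t)\to0$, so that the natural drift is $u_*=0$. Optimality is meant for the class of all stationary fields and for convergence with bounded energy. We do not claim that \eqref{eq:MWintro} is necessary for each individual field, and we do not study the counterexamples in topologies which do not control the energy.
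\end{remark}

\section{Solutions at a fixed correlation time}\label{sec:existence}

We prove Theorem~\ref{thm:main}(i) by the usual construction. By \ref{C1},
\begin{equation}\label{eq:drift}
 |(B(v,u_*),v)|\le C|v|_{L^4}^2\le\tfrac12\|v\|^2+C|v|^2 .
\end{equation}
Let $u_N\in H_N$ solve \eqref{eq:weak} for $\psi\in H_N$, with $\Pi_Nm$ and $\Pi_Nu_0$ in place of $m$ and $u_0$. It is adapted to $m^\eps$ and satisfies the corresponding energy equality. Hence $\En_T(u_N)\le C(1+\eps^{-2}\int_0^T\|m^\eps\|_E^2\dd r)$, and each coordinate $(u_N,e_k)$ is bounded in $H^1(0,T)$ by a finite random variable independent of $N$. Now we have, by interpolation:
\begin{equation}\label{eq:compact}
 \begin{gathered}
 \text{a set of paths with bounded energy, on which each coordinate $(u,e_k)$}\\
 \text{is equicontinuous, is relatively compact in $\mathcal X_T$.}
 \end{gathered}
\end{equation}
A subsequence of $(u_N,m)$ thus converges in law in $\mathcal X_T\times L^2_{\rm loc}(\R;E)$. The limit satisfies \eqref{eq:weak}, and it satisfies \eqref{eq:LH} by lower semicontinuity.

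Let $\Phi$ be a bounded continuous function of the path on $[0,t]$. Let $Y,Y'$ be bounded measurable functions of $m$, with $Y'$ measurable for $\F_{t/\eps^2}$. Then
\[
 \E\big[\Phi(u_N)\,Y'\,(Y-\E[Y|\F_{t/\eps^2}])\big]=0 .
\]
The law of $m$ is fixed, so the factor depending on $m$ can be approximated in $L^1$ by bounded continuous functions, uniformly in $N$. The identity therefore passes to the limit, which is non-anticipating.

If $d=2$, any weak solution has $\partial_tu\in L^2(0,T;V')$, hence belongs to $C([0,T];H)$. The difference $w$ of two solutions $u_1,u_2$ satisfies
\begin{equation}\label{eq:unique}
 \frac{\dd}{\dd t}|w|^2+2\|w\|^2=-2(B(w,u_1+u_*),w)\le\|w\|^2+C(1+\|u_1\|^2)|w|^2,
\end{equation}
so that $w=0$.

\section{Correctors in time and at the boundary}\label{sec:correctors}

Until the end of Section~\ref{sec:tight}, $u=u^\eps$ is a non-anticipating Leray--Hopf solution.

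\subsection{Integration against the fast field}

For an interval $J$, let $J^-=J-|J|$ be the preceding interval of the same length, and let $f_J$ be the mean of a function $f$ over $J$. Let $f$ be a bounded $(\mathcal G_t)$-progressive process in a separable Hilbert space, extended by zero to negative times. We measure its regularity by
\[
 \osc_J=\Big(\frac1{|J|}\int_{J^-\cup J}|f-f_{J^-}|^p\dd r\Big)^{1/p},\qquad
 \mathcal N(f)=\sup_{j\ge0}\sum_{J\in\Dy_j}|J|^{1/2}\|\osc_J\|_{q'} .
\]
This seminorm corresponds to exactly half a derivative: it is finite when $\osc_J$ is of order $|J|^{1/2}$.

\begin{lemma}\label{lem:integral}
Let $\zeta$ be an observable with $[\zeta]_q<\infty$, and let $\beta$ be a bilinear map of norm at most one with values in a Hilbert space. For $J=[a,a']\in\Dy_k$, let
\[
 \X_J=\sup_{t\in J}\Big|\frac1\eps\int_a^t\beta(\zeta^\eps,f-f_{J^-})\dd r\Big| .
\]
Then $\sum_{J\in\Dy_k}\E\X_J\le C[\zeta]_q\,\mathcal N(f)$, with $C$ independent of $k$.
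\end{lemma}

\begin{proof}
We insert \eqref{eq:decomp}. Since $q'\le p$, the term $2^k\chi_k$ contributes at most $\gamma_J\osc_J$.

Fix $j\ge k$. Let $I_0,I_1,\dots$ be the $2^{j-k}$ intervals of $\Dy_j$ contained in $J$, and let $t_0<t_1<\cdots$ be their left endpoints. The variable $g_i=f_{I_i^-}-f_{J^-}$ is $\mathcal G_{t_i}$-measurable. For $t\in I_n$, a summation by parts gives
\begin{align*}
 \int_a^t\beta(\zeta_j,f-f_{J^-})\dd r
 ={}&\sum_{i\le n}\int_{I_i\cap[a,t]}\beta(\zeta_j,f-f_{I_i^-})\dd r+\sum_{i<n}\beta(\eta_j(t_{i+1}),g_{i+1}-g_i)\\
 &+\sum_{i<n}\beta(D_{I_i},g_i)+\beta(\eta_j(a),g_0)+\beta\Big(\int_{t_n}^t\zeta_j\dd r-\eta_j(t_n),g_n\Big).
\end{align*}
As $g_{i+1}-g_i=f_{I_i}-f_{I_i^-}$, the first line is bounded by $2\sum_i\gamma_{I_i}\osc_{I_i}$. The second line consists of a martingale and of two terms bounded by $\max_i\gamma_{I_i}|g_i|$. By Jensen's inequality, $(\sum_i|g_i|^p)^{1/p}\le2^{(j-k)/p}\osc_J$. Davis' inequality, \eqref{eq:holder} and \eqref{eq:gamma} therefore bound the expected supremum of the second line by
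\[
 C\E\Big(\sum_i\gamma_{I_i}^2|g_i|^2\Big)^{1/2}
 \le C2^{(j-k)/p}\,\E\Big[\Big(\sum_i\gamma_{I_i}^q\Big)^{1/q}\osc_J\Big]
 \le Ca_j|J|^{1/2}\|\osc_J\|_{q'} .
\]
Also $\E[\gamma_I\osc_I]\le a_j|I|^{1/2}\|\osc_I\|_{q'}$ for $I\in\Dy_j$. After summation over $J\in\Dy_k$, the scale $j$ thus contributes at most $Ca_j\mathcal N(f)$. It remains to sum over $j$.
\end{proof}

\subsection{Test functions with a boundary layer}

We begin with a version of Kato's corrector which loses no derivative.

\begin{lemma}\label{lem:kato}
If $\delta_0$ is small enough, then for $\delta\le\delta_0$ there is a linear map $\Kc_\delta$ on $\Hh^2$ such that $\phi-\Kc_\delta\phi\in V$, $\Kc_\delta\phi$ vanishes outside $S_\delta$, and
\[
 \|\Kc_\delta\phi\|_{W^{k,r}}\le C\sum_{i=0}^k\delta^{i-k}\|\phi\|_{W^{i,r}(S_\delta)},\qquad k\in\{0,1,2\},\quad r\in\{2,\infty\}.
\]
\end{lemma}

\begin{proof}
Use normal coordinates $(x',y)\in\partial S\times[0,\delta_0)$. Represent $\phi$ by its tangential and normal components in these coordinates, multiplied by the Jacobian, and call them $(\phi',\phi_y)$. The conditions defining $H$ read $\operatorname{div}_{\partial S}\phi'+\partial_y\phi_y=0$ and $\phi_y|_{y=0}=0$. Thus $\phi_y=-\operatorname{div}_{\partial S}\Psi$, where $\Psi=\int_0^y\phi'$. Take a smooth function $\theta$, equal to one near $0$ and supported in $[0,1)$. Let $\Kc_\delta\phi$ be the field represented by
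\[
 \big(\partial_y(\theta(y/\delta)\Psi),\ \theta(y/\delta)\phi_y\big)=\theta(y/\delta)(\phi',\phi_y)+\big(\theta'(y/\delta)\,\delta^{-1}\Psi,\ 0\big).
\]
It is divergence free and equals $\phi$ near $\partial S$. The map $\phi'\mapsto\delta^{-1}\Psi$ is a contraction of $L^r(0,\delta)$ and commutes with tangential derivatives, so the estimate follows from the Leibniz rule.
\end{proof}

The fast field vanishes at the wall, and therefore acts weakly on such a layer. We need this fact for the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$ of operators from $E$ to $\Hh^s$.

\begin{lemma}\label{lem:HS}
For $g\in\Hh^2$, we have $\|B(\cdot,g)\|_{\HS}\le C|g|_{1+s}$. If $g$ vanishes outside $S_\delta$, then $\|B(\cdot,g)\|_{\HS}\le C(|g|_1+\delta^s|g|_{1+s})$. Moreover $\|n\|_{L^\infty(S_\delta)}\le C\delta^s\|n\|_E$ for $n\in E$.
\end{lemma}

\begin{proof}
Since $d\le3$, $E$ embeds into $C^{0,b}(\overline S)$ with $b=(1+s)/2\ge s$. This gives the last claim. Let $(n_i)$ be an orthonormal basis of $E$ and $\mathbf n(x)=(n_i(x))_i$. Parseval's identity, applied to the components of $n\mapsto n(x)-n(y)$, gives $|\mathbf n(x)-\mathbf n(y)|_{\ell^2}\le C|x-y|^b$. Also $\mathbf n=0$ on $\partial S$. It thus suffices to show that
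\[
 \|\mathbf n\Phi\|_{H^s(S;\ell^2)}\le C\Big(|\Phi|+\sup_{\operatorname{supp}\Phi}|\mathbf n|\ \|\Phi\|_{H^s}\Big),\qquad\Phi=\nabla g .
\]
For $s=0$ and $s=1$ this is immediate. For $0<s<1$, use the Gagliardo seminorm. By symmetry it is enough to integrate over $x\in\operatorname{supp}\Phi$, $y\in S$, and there
\[
 |\mathbf n(x)\Phi(x)-\mathbf n(y)\Phi(y)|\le|\mathbf n(x)|\,|\Phi(x)-\Phi(y)|+C|x-y|^b|\Phi(y)| .
\]
The last term contributes at most $C|\Phi|$, because $b>s$.
\end{proof}

For $v\in V$, set $\Upsilon(v)=|v|^s\|v\|^{1-s}$. By \ref{C2} and \ref{C4},
\begin{equation}\label{eq:Ups}
 |v|_{1-s}\le C_0\Upsilon(v),\qquad\|v\|_{L^2(S_\delta)}\le C\delta^{1-s}\Upsilon(v).
\end{equation}

\begin{lemma}\label{lem:test}
For every $w\in V$ there is $\psi\in V\cap H^2$ such that
\begin{enumerate}[label=(\roman*)]
\item $(w,\psi)\ge\frac12|w|_{-s}^2$ and $|\psi|\le C|w|_{-s}$;
\item $\|\psi\|+\|B(\cdot,\psi)\|_{\HS}\le C\Upsilon(w)$;
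\item $|(v,B(n,\psi))|\le C\|n\|_E\Upsilon(v)|w|_{-s}$ for all $v\in V$ and $n\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $w\ne0$, and set $X=|w|_{-s}$, $U=C_0\Upsilon(w)$ and $\varrho=X/U\le1$. Let
\[
 \phi=\mathcal D^{-2s}\mathbf 1_{\{\mathcal D\le2/\varrho\}}w .
\]
By the spectral theorem, $(w,\phi)\ge X^2-\frac14\varrho^2|w|_{1-s}^2\ge\frac34X^2$, and
\[
 |\phi|\le|\phi|_s\le X,\qquad|\phi|_1\le2\varrho^{s-1}X,\qquad|\phi|_{1+s}\le2U,\qquad|\phi|_2\le4\varrho^{s-1}U .
\]
Let $\delta=c\varrho^{1+s}$ with $c\le\delta_0$, and put $g=\Kc_\delta\phi$ and $\psi=\phi-g$. By Lemma~\ref{lem:kato} and \ref{C4},
\[
 |g|\le C\|\phi\|_{L^2(S_\delta)}\le Cc^{1/2}\varrho^sX .
\]
Since $\delta\le\varrho$, \eqref{eq:Ups} gives $|(w,g)|\le C\varrho^{1-s}U\,c^{1/2}\varrho^sX=Cc^{1/2}X^2$. We fix $c$ so that this is at most $\frac14X^2$, and (i) follows.

With this choice, $\|\phi\|_{L^2(S_\delta)}\le C\delta U$, $|\phi|_1\le2U$ and $|\phi|_2\le C\delta^{-1}U$. Lemma~\ref{lem:kato} yields $|g|_1\le CU$ and $|g|_2\le C\delta^{-1}U$, hence $|g|_{1+s}\le C\delta^{-s}U$. Lemma~\ref{lem:HS}, applied to $\phi$ and to $g$, gives (ii).

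In (iii), the contribution of $\phi$ is bounded by \ref{C3}. That of $g$ is at most
\[
 C\|v\|_{L^2(S_\delta)}\|n\|_{L^\infty(S_\delta)}|g|_1\le C\Upsilon(v)\|n\|_E\,\delta U,
\]
and $\delta U\le X$.
\end{proof}

\section{Uniform energy estimates}\label{sec:energy}

By \eqref{eq:LH}, \eqref{eq:drift} and Gronwall's lemma, $\En_t(u)\le C(1+\sup_{r\le t}|\mathcal W^\eps(r)|)$. The process $\mathcal W^\eps$ is continuous and adapted. For $R\ge1$, we can therefore define the stopping time
\begin{equation}\label{eq:tau}
 \tau_R=\inf\{t:|\mathcal W^\eps(t)|\ge R^2\}\wedge T,\qquad\text{and then}\quad\En_{\tau_R}(u)\le CR^2 .
\end{equation}
We regard $f=u\mathbf 1_{[0,\tau_R)}$ as a process in $\Hh^{-s}$.

\begin{proposition}\label{prop:energy}
We have $\mathcal N(f)\le CR^{3/2}$ and $\Pp(\tau_R<T)\le CR^{-1/2}$. For every observable $\zeta$ with values in $\Hh^s$,
\begin{equation}\label{eq:key}
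 \E\sup_{t\le\tau_R}\Big|\frac1\eps\int_0^t(u,\zeta^\eps)\dd r\Big|\le CR^{3/2}[\zeta]_q .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Notation.} Let $\X_J$ be as in Lemma~\ref{lem:integral}, with $\zeta=m$ and $\beta(n,v)=n\otimes v$ in the Hilbert tensor product $E\otimes\Hh^{-s}$. For a Hilbert--Schmidt operator $L:E\to\Hh^s$, the functional $n\otimes v\mapsto(v,Ln)$ has norm $\|L\|_{\HS}$ on this space. Fix $j\ge0$. For $J\in\Dy_j$, write $\widehat J=J^-\cup J$ and
\begin{gather*}
 Z_J=\sup_{r,t\in\widehat J}\|z^\eps(t)-z^\eps(r)\|_E,\\
 \omega_J=\X_J+\X_{J^-}+\int_{\widehat J\cap[0,\tau_R]}(1+\|u\|^2)\dd r+R\,\mathbf 1_{\{0\in\widehat J\text{ or }\tau_R\in\widehat J\}},
\end{gather*}
with $\X_{J^-}=0$ for the first interval. Lemma~\ref{lem:max} and \eqref{eq:tau} give
\begin{equation}\label{eq:omega}
 \|Z_J\|_q\le C|J|^{1/2},\qquad\sum_{J\in\Dy_j}\E\omega_J\le2\sum_{J\in\Dy_j}\E\X_J+CR^2 .
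\end{equation}
Define also
\[
 \rho(t)^2=R+R^s\|u(t)\|^{1-s}\mathbf 1_{[0,\tau_R)}(t),\qquad\rho_J=\Big(\frac1{|J|}\int_{J^{--}\cup\widehat J}\rho^p\dd r\Big)^{1/p}.
\]
If $s<1$, then $(1-s)p/2=2$; if $s=1$, then $\rho^2\le2R$. In both cases \eqref{eq:tau} bounds the norm of $\rho$ in $L^p(-2,\lceil T\rceil)$ by $CR^{1/2}$. Hence, by H\"older's inequality,
\begin{equation}\label{eq:rho}
 \sum_{J\in\Dy_j}|J|\,\|\rho_J\|_p^2\le CR .
\end{equation}

\emph{Oscillations.} We claim that
\begin{equation}\label{eq:osc}
 \osc_J\le C\rho_J\,\omega_J^{1/2}+C\rho_J^2Z_J .
\end{equation}
If $\widehat J$ contains $0$ or $\tau_R$, this follows from $|f|_{-s}\le CR$. If $\widehat J$ lies after $\tau_R$, then $\osc_J=0$. So let $\widehat J\subset(0,\tau_R)$, and take $r<t$ in $\widehat J$ with $u(r),u(t)\in V$. Apply Lemma~\ref{lem:test} to $w=u(t)-u(r)$, and use the resulting $\psi$ in \eqref{eq:weak} between $r$ and $t$. This is legitimate although $\psi$ is random, because \eqref{eq:weak} holds pathwise for all $\psi\in V$.

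By \eqref{eq:elem}, the term containing $\sfb$ is at most $C\Upsilon(w)\omega_J$. The term containing $\Lambda$ is at most $CZ_J|w|_{-s}$. In the transport term, write $u=(f-f_{J^-})+f_{J^-}$ on $J$, and $u=(f-f_{J^{--}})+f_{J^{--}}$ on $J^-$. The differences contribute at most
\[
 2(\X_J+\X_{J^-})\|B(\cdot,\psi)\|_{\HS}\le C\Upsilon(w)\omega_J .
\]
For the two means, we average Lemma~\ref{lem:test}(iii) over $v=f(r')$ and use $\Upsilon(f)\le C\rho^2$. They contribute at most $C\rho_J^2Z_J|w|_{-s}$. Since $\Upsilon(w)\le C(\rho(r)^2+\rho(t)^2)$ and $\rho_J\ge1$, we obtain
\[
 |w|_{-s}^2\le C(\rho(r)^2+\rho(t)^2)\,\omega_J+C\rho_J^2Z_J|w|_{-s}.
\]
Thus $|u(t)-u(r)|_{-s}\le C(\rho(r)+\rho(t))\omega_J^{1/2}+C\rho_J^2Z_J$ for almost all $r,t\in\widehat J$. Averaging gives \eqref{eq:osc}.

\emph{Closing the estimate.} By \eqref{eq:holder}, \eqref{eq:omega} and \eqref{eq:osc},
\[
 \|\osc_J\|_{q'}\le C\|\rho_J\|_p(\E\omega_J)^{1/2}+C\|\rho_J\|_p^2|J|^{1/2}.
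\]
Multiply by $|J|^{1/2}$ and sum. The Cauchy--Schwarz inequality, \eqref{eq:omega} and \eqref{eq:rho} give
\[
 \sum_{J\in\Dy_j}|J|^{1/2}\|\osc_J\|_{q'}\le CR^{1/2}\Big(\sum_{J\in\Dy_j}\E\X_J+R^2\Big)^{1/2}+CR .
\]
The trivial bound $\sum_J\E\X_J\le CR\eps^{-1}$ shows first that $\mathcal N(f)$ is finite. Lemma~\ref{lem:integral} then yields
\[
 \mathcal N(f)\le CR^{1/2}\big(\mathcal N(f)+R^2\big)^{1/2}+CR,
\]
that is, $\mathcal N(f)\le CR^{3/2}$.

To prove \eqref{eq:key}, write $f=(f-f_{J^-})+f_{J^-}$ on each $J\in\Dy_0$. Apply Lemma~\ref{lem:integral}, with $\beta$ the duality pairing, to the first part, and Lemma~\ref{lem:max} to the second. Finally, \eqref{eq:key} with $\zeta=\Lambda m$ gives $R^2\Pp(\tau_R<T)\le CR^{3/2}$.
\end{proof}

Together with \eqref{eq:tau}, this proves Theorem~\ref{thm:main}(ii).

\section{Identification of the effective drift}\label{sec:identify}

Thanks to \eqref{eq:key}, it is now enough to compute the limit of the singular terms for scalar processes which have a corrector.

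\begin{lemma}\label{lem:ibp}
Let $\phi\in\Hh^\infty$, $\eps\le\delta_0$ and $\phi_\eps=\phi-\Kc_\eps\phi$. Let $\mu,\eta$ be real adapted processes such that $\mathsf M=\eta-\eta(0)+\int_0^\cdot\mu\dd r$ is a c\`adl\`ag square integrable $(\F_t)$-martingale. Then
\begin{equation}\label{eq:ibp}
 \frac1\eps\int_0^t(u,\phi)\mu^\eps\dd r=\int_0^t(u,\phi_\eps)\dd\mathsf M_\eps-\int_0^t\eta^\eps\,(G(u)m^\eps,\phi)\dd r+\mathsf r_\eps(t),
\end{equation}
where
\[
 |\mathsf r_\eps(t)|\le C_\phi(1+\En_t(u))\Big[\eps\sup_{[0,T]}|\eta^\eps|+\eps^{1/2}\Big(1+\int_0^T\big(|\mu^\eps|^2+|\eta^\eps|^2+\|m^\eps\|_{H^2}^2\big)\dd r\Big)\Big].
\]
If $\mathsf M=0$, this is a deterministic statement, valid for every $m\in L^2_{\rm loc}(\R;E_0)$, every $u_*\in H^1$ and every weak solution.
\end{lemma}

\begin{proof}
The process $y=(u,\phi_\eps)$ is absolutely continuous, and $\eps^{-1}\mu^\eps\dd t=\dd\mathsf M_\eps-\eps\dd\eta^\eps$. Integrating by parts and using \eqref{eq:weak},
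\[
 \frac1\eps\int_0^ty\mu^\eps\dd r=\int_0^ty\dd\mathsf M_\eps-\eps\big[y\eta^\eps\big]_0^t-\eps\int_0^t\eta^\eps\langle\sfb(u),\phi_\eps\rangle\dd r-\int_0^t\eta^\eps(G(u)m^\eps,\phi_\eps)\dd r .
\]
The field $g=\Kc_\eps\phi$ vanishes outside $S_\eps$, and $\|g\|_{L^\infty}+\eps\|\nabla g\|_{L^\infty}\le C_\phi$. By \ref{C4}, $\|n\|_{L^2(S_\eps)}\le C\eps^{3/2}\|n\|_{H^2}$ for $n\in E_0$. Hence
\begin{gather*}
 |(u,g)|\le C_\phi\eps^{3/2}\|u\|,\qquad|\langle\sfb(u),\phi_\eps\rangle|\le C_\phi\big(\eps^{-1/2}\|u\|+|u|(1+\|u\|)\big),\\
 |(G(u)n,g)|\le|\Lambda n|\,|g|+|u|\,|(n\cdot\nabla)g|\le C_\phi\eps^{1/2}(1+|u|)\|n\|_{H^2}.
\end{gather*}
The Cauchy--Schwarz inequality in time completes the proof.
\end{proof}

\begin{proposition}\label{prop:expansion}
For every bounded operator $L:E\to\Hh^s$, as $\eps\to0$,
\[
 \sup_{t\le T}\Big|\frac1\eps\int_0^t(u,Lm^\eps)\dd r-\int_0^t(u,L\dd M_\eps)-\int_0^t\mathcal C_L(u)\dd r\Big|\to0\quad\text{in probability.}
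\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:energy}, we may fix $R$ and restrict to $t\le\tau_R$.

\emph{Reduction.} Choose finite-rank operators $L_k$ with range in $\Hh^\infty$ which converge strongly to $L$. Replace $L$ by $L_k$, and replace $m$, $M$, $\Gamma$ in the three terms by $m-\lambda\Rl_\lambda m$, $M^\lambda$, $\Gamma_\lambda$ respectively; the solution $u$ is not changed. By \eqref{eq:key}, Doob's inequality and \eqref{eq:elem}, the expected supremum of the error is at most
\[
 C_R\Big([(L-L_k)m]_q+[\lambda\Rl_\lambda m]_q+\|LM(1)-L_kM^\lambda(1)\|_2+\sum_i\|x_i\|_E|(L-L_k)y_i|+\|\Gamma-\Gamma_\lambda\|_{\rm tr}\Big).
\]
This does not depend on $\eps$. It tends to zero as $k\to\infty$ and $\lambda\to0$, by dominated convergence and Lemmas~\ref{lem:resolvent} and~\ref{lem:GK}. By linearity, we may thus fix $\lambda$ and assume that $L_kn=\ell(n)\phi$, with $\ell\in E'$ and $\phi\in\Hh^\infty$.

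Apply Lemma~\ref{lem:ibp} with $\mu=\ell(m-\lambda\Rl_\lambda m)$, $\eta=\ell(\Rl_\lambda m)$ and $\mathsf M=\ell(M^\lambda)$. The remainder tends to zero by \eqref{eq:supchi} and stationarity. Since $\phi_\eps\to\phi$ in $H$, we may replace $\phi_\eps$ by $\phi$ in the stochastic integral. If $\eta m$ is replaced by its expectation in \eqref{eq:ibp}, we get exactly the required drift, by the definition of $\Gamma_\lambda$.

\emph{Averaging.} Let $\Xi=\eta m-\E[\eta(0)m(0)]$. It remains to prove that
\[
 \int_0^t(G(u)\Xi^\eps,\phi)\dd r=\int_0^t(\Lambda\Xi^\eps,\phi)\dd r-\int_0^t(f,B(\Xi^\eps,\phi))\dd r
\]
tends to zero in probability, uniformly in $t\le\tau_R$. The process $\Xi$ is stationary and integrable in $E$. Since $\mathcal I\subset\F_0$, Assumption~\ref{ass}(b) gives $\E[\Xi(0)|\mathcal I]=0$. By the ergodic theorem, $\sup_{t\le T}\|\int_0^t\Xi^\eps\dd r\|_E\to0$. This settles the first term. It also settles the second if $f$ is replaced by the step function $f^j$ equal to $f_{J^-}$ on each $J\in\Dy_j$. Finally $|f-f^j|_{-s}\le CR$ and $\E\int_0^T|f-f^j|_{-s}\dd r\le2^{-j/2}\mathcal N(f)$, so that for every $K>0$,
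\[
 \E\int_0^T|f-f^j|_{-s}\|\Xi^\eps\|_E\dd r\le CK2^{-j/2}R^{3/2}+CR\,\E\big[\|\Xi(0)\|_E\mathbf 1_{\{\|\Xi(0)\|_E>K\}}\big].
\]
This is small, uniformly in $\eps$, if we choose $K$ and then $j$ large.
\end{proof}

\section{Tightness}\label{sec:tight}

Let $h$ be an eigenfunction of $A$. We insert in \eqref{eq:weak} Proposition~\ref{prop:expansion}, with $L=B(\cdot,h)$, and Lemma~\ref{lem:GK}(ii). This gives
\begin{equation}\label{eq:approx}
 (u(t)-u_0,h)+\int_0^t\langle\sfb(u)+F(u),h\rangle\dd r+\int_0^t(G(u)\dd M_\eps,h)\to0
\end{equation}
in probability, uniformly on $[0,T]$.

Since $|\langle\sfb(u)+F(u),h\rangle|\le C_h(1+|u|^2+\|u\|)$, the first integral is bounded in probability in $C^{1/2}([0,T])$. Stop the second at $\tau_R$. It is then a martingale whose bracket has increments at most $C_hR^2$ times those of $\langle M_\eps\rangle$, and whose jumps are at most $C_hR$ times those of $M_\eps$. Recall that a sequence of square integrable martingales is tight if their brackets are tight with continuous limits \cite[Theorem~VI.4.13]{JS}. By Lemma~\ref{lem:GK} this applies here, and the limits are continuous because the jumps vanish.

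Thus each coordinate $(u^\eps,e_k)$ is tight in $C([0,T])$ along every sequence $\eps\to0$. By Theorem~\ref{thm:main}(ii) and \eqref{eq:compact}, $u^\eps$ is tight in $\mathcal X_T$. The tightness of $z^\eps$ is contained in Lemma~\ref{lem:GK}.

\section{Passage to the limit and proof of Theorem~\ref{thm:main}}\label{sec:limit}

By Skorokhod's theorem, we may assume that, along a subsequence, $(u^\eps,z^\eps,M_\eps)$ converges almost surely to $(u,Z,Z)$ and that $\En_T(u^\eps)$ converges almost surely to a finite limit. Then $u^\eps\to u$ weakly in $L^2(0,T;V)$ and strongly in $L^2(0,T;L^4)$, and $(u^\eps,\phi)\to(u,\phi)$ uniformly for every $\phi\in H$.

\emph{The equation.} The process $M_\eps$ is a martingale for the filtration generated by $(u^\eps,M_\eps)$, and it is bounded in $L^2$. Hence $Z$ is a martingale for the filtration generated by $(u,Z)$. By Lemma~\ref{lem:GK} and L\'evy's theorem, it is a Wiener process with covariance $\mathsf k$ for this filtration. For every bounded $L:E\to H$,
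\begin{equation}\label{eq:stochconv}
 \int_0^t(u^\eps,L\dd M_\eps)\to\int_0^t(u,L\dd Z),\qquad\int_0^t\mathcal C_L(u^\eps)\dd r\to\int_0^t\mathcal C_L(u)\dd r
\end{equation}
in probability, uniformly in $t$. Indeed, stochastic integrals converge in probability when the adapted c\`adl\`ag integrands and the integrators converge uniformly and the latter are martingales bounded in $L^2$ \cite[Theorem~2.2]{KP}. This proves the first limit for $\Pi_NL$. On the event $\{\En_T(u^\eps)\le R^2\}$, the remainder has $L^2$ norm at most $CR\|(I-\Pi_N)LM(1)\|_2$, which tends to zero as $N\to\infty$; the same holds for $u$. The second limit follows from the weak convergence in $L^2(0,T;V)$ and equicontinuity in $t$, since $\mathcal C_L$ is affine and continuous.

We can now pass to the limit in \eqref{eq:approx}. We obtain \eqref{eq:LU} tested against each $e_k$, hence in $V'$.

\emph{The energy.} Proposition~\ref{prop:expansion} and \eqref{eq:stochconv}, with $L=\Lambda$, show that along a further subsequence, almost surely and uniformly in $t$,
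\begin{equation}\label{eq:work}
 \mathcal W^\eps(t)+\int_0^t(B(u^\eps,u_*),u^\eps)\dd r\to\mathcal M(t)+\int_0^t\big[\mathcal C_\Lambda(u)+(B(u,u_*),u)\big]\dd r,
\end{equation}
where $\mathcal M=\int_0^\cdot(u,\Lambda\dd Z)$. Thus \eqref{eq:LUenergy} follows from \eqref{eq:LH} by lower semicontinuity. Let $\mathcal M^*_t=\sup_{r\le t}|\mathcal M(r)|$. Since $|\mathcal C_\Lambda(u)|\le C(1+\|u\|)$, Gronwall's lemma gives
\[
 \langle\mathcal M\rangle_t\le C\En_t(u)\le C(1+\mathcal M^*_t).
\]
After stopping $\mathcal M$, the Burkholder--Davis--Gundy inequality shows that $\mathcal M_T^*$ has moments of all orders. So does $\En_T(u)$, and (iii) is proved.

\emph{Dimension two.} The drift in \eqref{eq:LU} now belongs to $L^2(0,T;V')$. By~\cite{KR}, every solution is continuous in $H$ and It\^o's formula holds for $|u|^2$. As $\mathsf k=\Gamma+\Gamma^{\mathsf T}$, the contributions of $F$ and of the quadratic variation add up to
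\[
 -2\sum_i(G(u)x_i,B(y_i,u))+2\sum_i(G(u)x_i,G(u)y_i)=-2\mathcal C_\Lambda(u).
\]
Therefore \eqref{eq:LUenergy} is an equality. For the difference of two solutions driven by the same $Z$, the same computation applies with $\Lambda=0$ and leads to \eqref{eq:unique}. Pathwise uniqueness follows. By the Yamada--Watanabe theorem~\cite{Kurtz}, the law of $(u,Z)$ is unique.

It remains to prove strong convergence along the subsequence. Fix a sample point for which \eqref{eq:work} holds, and let $t_\eps\to t$ in $[0,T]$. The pairs $(u^\eps(t_\eps),\sqrt2\,u^\eps\mathbf 1_{[0,t_\eps]})$ converge weakly in $H\times L^2(0,T;V)$ to $(u(t),\sqrt2\,u\mathbf 1_{[0,t]})$. By \eqref{eq:LH}, \eqref{eq:work} and the equality in \eqref{eq:LUenergy},
\[
 \limsup_{\eps\to0}\Big(|u^\eps(t_\eps)|^2+2\int_0^{t_\eps}\|u^\eps\|^2\dd r\Big)\le|u(t)|^2+2\int_0^t\|u\|^2\dd r .
\]
Hence they converge strongly. Since $u$ is continuous in $H$ and $(t_\eps)$ is arbitrary, $u^\eps\to u$ in $C([0,T];H)\cap L^2(0,T;V)$. This proves (iv).\qed

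\begin{remark}[Galerkin approximations]\label{rem:galerkin}
For $(s,q)=(0,4)$, parts (ii)--(iv) also hold for the approximations $u^\eps_{N(\eps)}$ of Section~\ref{sec:existence}, for any $N(\eps)\to\infty$. One only has to keep the test functions in $H_N$. In Lemma~\ref{lem:test}, take $\psi=w$, which is allowed when $s=0$. In Proposition~\ref{prop:expansion}, take $L_k=\Pi_kL$, and use $\phi_\eps=\phi\in H_k$ in Lemma~\ref{lem:ibp}. The projections $\Pi_N$ converge strongly to the identity on $D(A)$. Hence $[\Pi_Nm-m]_4$ and $\|\Pi_Nm(0)-m(0)\|_4$ tend to zero, and so do the errors due to the replacement of $m$ by $\Pi_Nm$.
\end{remark}

\section{Intermittent fast advection and proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Rapid rotation is a classical way of creating a drift in Wong--Zakai limits~\cite{Sussmann}. We first measure the energy produced by one episode of rotation, and then arrange rare episodes into a stationary process. Here $s\ge-1$ and $u_*\in H^1$ are fixed.

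\subsection{A rotating field}

Choose $\sigma_0\in\mathcal V$ equal to the first coordinate vector on a ball contained in $S$, and a non-zero smooth function $\varphi$ supported in this ball. Let $\nabla^\perp=(-\partial_2,\partial_1)$, completed by $0$ if $d=3$. For $K\ge1$, set
\begin{gather*}
 \sigma_K=K^{-3-s}\nabla^\perp(\varphi\sin Kx_1),\qquad h=K^{-1}\nabla^\perp(\varphi\cos Kx_1),\\
 \varpi_K(t)=\sigma_0\cos2\pi t+\sigma_K\sin2\pi t .
\end{gather*}
Then $\|\sigma_K\|_{W^{k,\infty}}\le C_kK^{k-2-s}$ and $\|h\|_{W^{k,\infty}}\le C_kK^k$. In particular $\|\varpi_K(t)\|_{E_s}\le C$. Moreover $B(\sigma_0,h)=\partial_1h$, and keeping the highest power of $K$ gives
\begin{equation}\label{eq:resonance}
 (A\sigma_K,\partial_1h)=-\frac\nu2|\varphi|^2K^{1-s}+O(K^{-s}).
\end{equation}

\begin{lemma}\label{lem:burst}
There is $c_0>0$ with the following property. Let $K,\alpha\ge1$ and $0<\tau\le1$. If $\eps\le\eps_0(K,\alpha,\tau)$, then every weak solution of \eqref{eq:eps} on $[0,\tau]$, with $m=\alpha^{1/2}\varpi_K$ and any initial datum, satisfies
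\[
 1+\En_\tau(u)\ge c_0\min\{K^2,\Theta\},\qquad\Theta=\frac{\alpha\tau K^{1-s}}{1+K\tau^{1/2}} .
\]
\end{lemma}

\begin{proof}
Let $R^2=1+\En_\tau(u)$, and suppose that $R^2\le c_0K^2$. The terms $o(1)$ below tend to zero with $\eps$, uniformly over such solutions. Take $\psi=h$ and $t=\tau$ in \eqref{eq:weak}. We have $z^\eps=O(\eps)$ and $|\langle\sfb(u),h\rangle|\le CK(\|u\|+R^2)$. Therefore
\[
 \mathcal T:=\frac1\eps\int_0^\tau(u,B(m^\eps,h))\dd r\qquad\text{satisfies}\qquad|\mathcal T|\le CR^2(1+K\tau^{1/2})+o(1).
\]
We compute $\mathcal T$ by Lemma~\ref{lem:ibp}, with $\mathsf M=0$ and with $(\phi,\mu,\eta)$ equal to
\[
 \Big(\partial_1h,\ \alpha^{1/2}\cos2\pi t,\ -\frac{\alpha^{1/2}}{2\pi}\sin2\pi t\Big)\quad\text{and}\quad
 \Big(B(\sigma_K,h),\ \alpha^{1/2}\sin2\pi t,\ \frac{\alpha^{1/2}}{2\pi}\cos2\pi t\Big).
\]
The mean of $\eta m$ over a period is $-\frac\alpha{4\pi}\sigma_K$ in the first case and $\frac\alpha{4\pi}\sigma_0$ in the second. The rest of $\eta m$ is a sum of terms $\widetilde\mu(t)n$, where $n\in\{\sigma_0,\sigma_K\}$ and $\widetilde\mu$ is a trigonometric polynomial of mean zero. Each of these contributes $O(\eps)$: write $(G(u)n,\phi)=(\Lambda n,\phi)-(u,B(n,\phi))$, and apply Lemma~\ref{lem:ibp} again, to $B(n,\phi)\in\Hh^\infty$ and $\widetilde\mu$. Consequently
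\[
 \mathcal T=\frac\alpha{4\pi}\int_0^\tau\big[(G(u)\sigma_K,\partial_1h)-(G(u)\sigma_0,B(\sigma_K,h))\big]\dd r+o(1).
\]
By \ref{C1},
\[
 |(B(\sigma_K,u+u_*),\partial_1h)|\le CRK^{-s},\qquad|(G(u)\sigma_0,B(\sigma_K,h))|\le CR|B(\sigma_K,h)|_1\le CRK^{-s}.
\]
With \eqref{eq:resonance}, we find for small $\eps$ that
\[
 \alpha\tau K^{1-s}\le CR^2(1+K\tau^{1/2})+CR\,\alpha\tau K^{-s}.
\]
If $c_0$ is small, the last term is at most half of the left-hand side, and then $R^2\ge c_0\Theta$.
\end{proof}

\subsection{The stationary process}

\emph{Amplitudes.} For $l\ge1$, let
\[
 \kappa^*(l)=l^{-1/2}+\int_{1/l}^\infty\kappa(lr)\min\{r,1\}\,r^{-3/2}\dd r .
\]
This function is bounded, and in case (c) it tends to zero. Let $K_n=2^n$. We choose $\alpha_n\ge1$, $\tau_n\le1$ and a non-decreasing sequence $\mathsf l_n$ of powers of two such that
\begin{equation}\label{eq:choice}
 \Theta_n:=\frac{\alpha_n\tau_nK_n^{1-s}}{1+K_n\tau_n^{1/2}}\to\infty,\qquad\sum_n\tau_n<\infty,\qquad\sum_n\alpha_n^{1/2}\tau_n^{1/q}\kappa^*(\mathsf l_n)<\infty .
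\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $-1\le s<0$, take $\alpha_n=1$, $\tau_n=K_n^s$ and $\mathsf l_n=1$. Then $\Theta_n\ge\frac12K_n^{-s/2}$.
\item If $q<q_c(s)$, there are $c\ge2$ and $b$ with $c-1+s<b<2c/q$: take $c=2$ if $q<4/(1+s)$, and $c$ large if $q<2$. Set $\alpha_n=K_n^b$, $\tau_n=K_n^{-c}$ and $\mathsf l_n=1$.
\item If $\kappa\to0$, take $\alpha_n=K_n^{2+s}$ and $\tau_n=K_n^{-2}$, and let $\mathsf l_n$ grow fast enough.
\end{enumerate}

\emph{Time scales.} Let $T_0=\frac12\min\{T,1\}$, and keep only the indices $n$ for which $\tau_n\le T_0/2$. Choose recursively powers of two $\mathsf p_n$, so large that $\eps_n=(T_0/\mathsf p_n)^{1/2}$ satisfies
\[
 \eps_n\mathsf l_n^{1/2}\le\eps_0(K_n,\alpha_n,\tau_n),\qquad\text{and that}\qquad\max\{\mathsf p_{n-1},\mathsf l_n\}\le\tau_n\mathsf p_n .
\]
Let $\mathsf d_n$ be the smallest multiple of $\mathsf l_n$ with $\eps_n^2\mathsf d_n\ge\tau_n$. Then $\mathsf d_n\le2\tau_n\mathsf p_n/T_0\le\mathsf p_n$.

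\emph{Construction.} Let $\Omega$ be the compact group of sequences $\omega_n\in\R/\mathsf p_n\Z$ such that $\omega_{n+1}=\omega_n$ modulo $\mathsf p_n$, with its Haar measure. The flow $(\omega_n)\mapsto(\omega_n+t)$ is a translation flow with dense orbits, hence is ergodic.

An \emph{$n$-burst} is an interval $[t,t+\mathsf d_n)$ with $\omega_n+t\in\mathsf p_n\Z$. An \emph{$n$-cell} is an interval $[t,t+\mathsf l_n)$ with $\omega_n+t\in\mathsf l_n\Z$. Let $\mathcal A_n$ be the set of times which belong to an $n$-burst and to no $k$-burst with $k>n$. For $k\ge n$, every $k$-burst is a union of $n$-cells; hence so is $\mathcal A_n$. We define the stationary ergodic process
\[
 m=\sum_nm_n,\qquad m_n(t)=\mathbf 1_{\mathcal A_n}(t)\Big(\frac{\alpha_n}{\mathsf l_n}\Big)^{1/2}\varpi_{K_n}\Big(\frac{\omega_n+t}{\mathsf l_n}\Big).
\]

\emph{Moments and mixing.} We have $\Pp(t\in\mathcal A_n)\le C\tau_n$. The integral of $m_n$ over each $n$-cell vanishes, so that only the cells containing $0$ and $t$ contribute to $\int_0^tm_n$. Therefore, in $L^q(\Omega;E_s)$,
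\[
 \|m_n(0)\|_q\le C\tau_n^{1/q}\Big(\frac{\alpha_n}{\mathsf l_n}\Big)^{1/2},\qquad
 \Big\|\int_0^tm_n\dd r\Big\|_q\le C\tau_n^{1/q}\Big(\frac{\alpha_n}{\mathsf l_n}\Big)^{1/2}\min\{t,\mathsf l_n\}.
\]
The second bound shows that $m_n$ is centered. The contribution of $m_n$ to \eqref{eq:weighted} is at most $C\alpha_n^{1/2}\tau_n^{1/q}\kappa^*(\mathsf l_n)$, which is summable by \eqref{eq:choice}.

\emph{Divergence of the energy.} The probability that a $k$-burst meets $[-2\mathsf p_{k-1},2\mathsf p_{k-1}]$ is at most $(\mathsf d_k+4\mathsf p_{k-1})/\mathsf p_k\le C\tau_k$. By the Borel--Cantelli lemma, almost surely, for all large $n$, no $k$-burst with $k>n$ meets $[-2\mathsf p_n,2\mathsf p_n]$. In particular, only finitely many $m_n$ are non-zero on a given bounded interval, so that the paths of $m$ are locally bounded in every $H^r$.

For such $n$, the interval $[0,2\mathsf p_n]$ contains a whole $n$-burst, on which $m=m_n$. Hence there is an interval $[t_n,t_n+\tau_n)\subset[0,T]$ on which
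\[
 \frac1{\eps_n}m\Big(\frac t{\eps_n^2}\Big)=\frac{\alpha_n^{1/2}}{\widetilde\eps_n}\,\varpi_{K_n}\Big(\frac{t-t_n}{\widetilde\eps_n^{\,2}}\Big),\qquad\widetilde\eps_n=\eps_n\mathsf l_n^{1/2}.
\]
Lemma~\ref{lem:burst}, applied on this interval with the parameter $\widetilde\eps_n$, shows that every weak solution satisfies
\[
 1+\En_T(u^{\eps_n})\ge c_0\min\{K_n^2,\Theta_n\}.
\]
The right-hand side tends to infinity by \eqref{eq:choice}, and Theorem~\ref{thm:sharp} is proved.\qed

\end{document}
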